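# Muon $g-2$ and scalar leptoquark mixing: a nearly optimal bound for any number of leptoquarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two chiral scalar leptoquarks of mass $M$ that mix through the Higgs field shift $(g-2)_\mu$ at one loop by an amount that falls as $1/M^4$. We determine how large this effect can be with any number of colour-triplet scalars, any flavour structure and any renormalizable Higgs couplings. Requiring that the electroweak vacuum be stable or long-lived, we derive a closed-form bound that is exact in the mixing and independent of the trilinear couplings. For stable vacua, explicit models with three multiplets reach at least 95% of the bound with top loops and at least 93% with bottom loops. The third multiplet, of mass $m$, does not couple to fermions. It enhances the effect by $(1+M/m)^2$ at leading logarithm, so that $1/M^4$ becomes $1/(M^2m^2)$. At equal couplings and $m=2$ TeV, the one-loop mass reach of the $S_1\,\&\,S_3$ scenario grows from 5 TeV to 13 TeV, and further multiplets cannot raise it appreciably. A variant with a 7 TeV reach leaves $h\to\mu\mu$ unchanged at leading order, which no pair can do.

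## 1 Introduction

A scalar leptoquark (LQ) that couples to muons of both chiralities gives a contribution to $a_\mu=(g-2)_\mu/2$ that is enhanced by a quark mass [1, 2]. Doršner, Fajfer and Sumensari [3] showed that two chiral LQs do the same if they mix through the Higgs field. They identified three pairs, $S_1\,\&\,S_3$, $\widetilde S_1\,\&\,S_3$ and $\widetilde R_2\,\&\,R_2$. The first could supply the discrepancy of that time, $(2.7\pm0.8)\times10^{-9}$, for masses up to about 5 TeV. The other two were in tension with dimuon tails at the LHC.

The final Fermilab measurement [4] and the 2025 theory prediction [5] now give

$$a_\mu^{\rm exp}-a_\mu^{\rm SM}=(3.8\pm6.3)\times10^{-10}. \tag{1}$$

The relevant question is therefore which LQ sectors can produce an effect of order $10^{-9}$, and so are tested by this measurement.

Crivellin, Müller and Saturnino [6] showed that the $S_1\,\&\,S_3$ pair ties $\delta a_\mu$ to a large change in $h\to\mu\mu$. The closest work to ours is that of Crivellin, Greub, Müller and Saturnino [7]. They computed the one-loop amplitudes for the five standard LQs with the Higgs couplings of Ref. [8], including the mixing of $S_1$ and $S_3$ through $\widetilde R_2$. A recent numerical study of the $S_1\,\&\,S_3$ pair is Ref. [9].

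The use of vacuum stability to limit trilinear couplings comes from supersymmetry [10], where it bounds the smuon contribution to $a_\mu$ [11, 12]. For LQs, stability has been studied through the running of the Higgs quartic [13]. To our knowledge, the largest possible mixing effect in a general LQ sector has not been determined.

In this work we determine it to within a few percent. Sec. 2 writes the one-loop amplitude as an integral over the LQ propagator. Sec. 3 derives the bound, Eq. (20), and constructs models that nearly saturate it. Secs. 4–6 treat the three scenarios, and Sec. 7 concludes. All numbers are direct evaluations of the closed formulas given here.

## 2 Single LQ contributions to $(g-2)_\mu$

Let a mass eigenstate of charge $Q$ and squared mass $s$ couple to a quark $q$ and to left- and right-handed muons with strengths $l$ and $r$. Throughout, $\delta a_\mu$ denotes the chirality-enhanced one-loop term [2, 3],

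$$\delta a_\mu=\frac{N_cm_\mu m_q}{8\pi^2}\,{\rm Re}(l\,r^*)\,W(s),\qquad W(s)=\frac{g_F(x)-Q\,g_S(x)}{s}, \tag{2}$$

where $N_c=3$, $x=m_q^2/s$ and

$$g_S=\frac1{x-1}-\frac{\ln x}{(x-1)^2},\qquad g_F=\frac{x-3}{2(x-1)^2}+\frac{\ln x}{(x-1)^3}.$$

For $x\ll1$ one has $sW\simeq(1-Q)\ln(1/x)-3/2+Q$.

Partial fractions give $g_S=\int_0^\infty t\,dt/[(t+x)^2(t+1)]$ and $g_F=\int_0^\infty t^2dt/[(t+x)^3(t+1)]$. Hence

$$W(s)=\int_0^\infty\frac{\rho(t)\,dt}{s+t},\qquad \rho(t)=\frac{t\,[(1-Q)t-Qm_q^2]}{(t+m_q^2)^3}. \tag{3}$$

We need the charges $Q=1/3,\,2/3,\,4/3$, for all of which $|\rho|\le 2/(3t)$. For $Q=4/3$ the kernel has a fixed sign, and we set $c_{4/3}=0$. For $Q<1$ it is negative only at $t<Qm_q^2/(1-Q)$, where it has the small weight

$$c_Q=\int_{\rho<0}|\rho|\,dt=Q-\frac{Q^2}2+(1-Q)\ln(1-Q). \tag{4}$$

Numerically, $c_{1/3}=0.0075$ and $c_{2/3}=0.078$.

## 3 LQ mixing scenarios

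### 3.1 General classification

We add to the Standard Model any finite number of colour-triplet scalars in arbitrary electroweak representations. Only copies of the five standard LQs can couple to muons. To isolate the effect of mixing we assume, as in Ref. [3], that the $S_1$ and $R_2$ multiplets do not couple to left-handed muons. Three charge sectors then contribute, as listed in Table 1.

| $Q$ | Quark | Couples to $\mu_L$ | Couples to $\mu_R$ | Third multiplet $\Phi$ |
|---|---|---|---|---|
| $1/3$ | up type | $S_3=(\bar 3,3,1/3)$ | $S_1=(\bar3,1,1/3)$ | $(\bar3,2,-1/6)$ |
| $4/3$ | down type | $S_3$ | $\widetilde S_1=(\bar3,1,4/3)$ | $(\bar3,2,5/6)$ |
| $2/3$ | down type | $\widetilde R_2=(3,2,1/6)$ | $R_2=(3,2,7/6)$ | $(3,1,2/3)$ |

*Table 1. The contributing sectors. The last column is used in Sec. 3.5.*

The total shift is a sum over sectors and quark flavours. We bound each term separately.

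### 3.2 Mixing formalism

Fix a sector and a quark. Collect the scalars of charge $Q$, all in one colour direction, in a vector $S$. For $H=(0,h/\sqrt2)^T$ the most general renormalizable potential is

$$V=\frac{\lambda_H}4(h^2-v^2)^2+S^\dagger\mathcal M^2(h)S+V_S(S),\qquad \mathcal M^2(h)=\mathcal M_0^2+hA+\frac{h^2}2Y. \tag{5}$$

Here $v=246$ GeV and $V_S$ is quartic. Terms cubic in $S$ contain the colour $\epsilon$ tensor and vanish in a single colour direction. We introduce two non-negative numbers that limit the quartic couplings,

$$Y\le\lambda_{HS},\qquad V_S\le\lambda_S(S^\dagger S)^2 .$$

Inequalities between Hermitian matrices are meant as inequalities between quadratic forms. No assumption is made about $A$.

Let $|l\rangle$ and $|r\rangle$ be the vectors of complex-conjugated Yukawa couplings, with norms $|l|$ and $|r|$. Summing Eq. (2) over mass eigenstates gives

$$\delta a_\mu=\frac{N_cm_\mu m_q}{8\pi^2}\,{\rm Re}\int_0^\infty\rho(t)R(t)\,dt,\qquad R(t)=\langle l|\,[\mathcal M^2(v)+t]^{-1}|r\rangle. \tag{6}$$

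The element $-1$ of $SU(2)_L$ reverses $h$. It follows that $A$ connects integer to half-integer isospin, while $\mathcal M_0^2$ and $Y$ do not. By Table 1, $|l\rangle$ and $|r\rangle$ belong to the same one of these two classes. Placing that class first, we write

$$\mathcal M^2(v)=\begin{pmatrix}E-D_E&\Omega\\ \Omega^\dagger&O\end{pmatrix},\qquad D=\frac{v^2}2(\lambda_{HS}-Y)\ge0. \tag{7}$$

Here $D_E$ and $E$ are the first diagonal blocks of $D$ and of $\mathcal M_0^2+\lambda_{HS}v^2/2$.

The matrix $E$ is gauge invariant, and the two Yukawa vectors lie in inequivalent representations. Therefore

$$\langle l|f(E)|r\rangle=0\quad\text{for every function } f. \tag{8}$$

The spectrum will enter only through two lower bounds, $E\ge M^2$ and $O\ge m^2$. The lightest physical mass is always an admissible choice for both $M$ and $m$.

### 3.3 Vacuum stability

We show that for all $z=h^2/v^2\ge1$,

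$$\mathcal M_0^2+hA+\frac{v^2}2Y+(z-1)(\Lambda-D)\ge0,\qquad \Lambda\equiv\frac{\lambda v^2}2, \tag{9}$$

where the effective coupling $\lambda$ depends on the condition imposed on the vacuum.

- **Stable vacuum.** Suppose $V\ge0$ and put $X=(h^2-v^2)/2\ge0$. Then $\lambda_HX^2+S^\dagger\mathcal M^2(h)S+\lambda_S(S^\dagger S)^2\ge0$. Dividing by $S^\dagger S$ and minimizing over the length of $S$ gives $\mathcal M^2(h)+2\sqrt{\lambda_H\lambda_S}\,X\ge0$. This is Eq. (9) with
$$\lambda=\lambda_{HS}+2\sqrt{\lambda_H\lambda_S}. \tag{10}$$

- **Long-lived vacuum.** Let $\mathcal T$ and $\mathcal U$ be the Euclidean kinetic and potential integrals of a field configuration. The least bounce action is the infimum of $\mathcal T^2/(-4\,\mathcal U)$ over configurations with $\mathcal U<0$ [14, 15], so trial configurations bound it from above [16]. We use the usual longevity criterion that this action exceed $B_0\simeq400$ [17].

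  Take the fields $(h-v,S)$ equal to $2(\varphi,S)\,e^{-x^2/L^2}$, with constant $S$ and $\varphi\ge0$. Let $V_n$ be the part of $V$ of degree $n$ in $(\varphi,S)$. Then $\mathcal T=4\pi^2L^2(\varphi^2/2+S^\dagger S)$ and $\mathcal U=\pi^2L^4(V_2+\frac89V_3+V_4)$. Longevity therefore requires
$$V_2+\tfrac89V_3+V_4+\delta\,(\varphi^2/2+S^\dagger S)^2\ge0,\qquad \delta=4\pi^2/B_0\simeq0.1 .$$

  Now set $h=v+\frac89\varphi$, $X_1=\frac89v\varphi+\frac12\varphi^2$ and $X_2=v\varphi+\frac12\varphi^2$. The terms without $S$ are at most $(\lambda_H+\delta)X_2^2$, and $\delta\varphi^2\le2\delta X_1$. Minimizing over the length of $S$ as before gives
$$\mathcal M_0^2+hA+\tfrac{v^2}2Y+X_1(Y+2\delta)+2\sqrt{(\lambda_H+\delta)(\lambda_S+\delta)}\,X_2\ge0 .$$

  With $X=(h^2-v^2)/2$ one has $X\le X_1\le X_2\le\frac{81}{64}X$. Inserting $Y=\lambda_{HS}-2D/v^2$ then gives Eq. (9) with
$$\lambda=\frac{81}{64}\Big[\lambda_{HS}+2\delta+2\sqrt{(\lambda_H+\delta)(\lambda_S+\delta)}\Big]. \tag{11}$$

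### 3.4 The upper bound

We assume $M^2,m^2>2\Lambda$, which holds comfortably for TeV masses and perturbative couplings.

**Bounding the propagator.** Block inversion gives $R(t)=\langle l|\mathcal S^{-1}|r\rangle$, where

$$\mathcal S=E-D_E+t-\Omega(O+t)^{-1}\Omega^\dagger\le E+t .$$

To bound $\mathcal S$ from below, choose any $\sigma\ge t$ and use Eq. (9) at $z=1+\sigma/\Lambda$. After dropping the non-positive term $-(z-1)D$ from the second block, it reads

$$\begin{pmatrix}E+\sigma-zD_E&\sqrt z\,\Omega\\ \sqrt z\,\Omega^\dagger&O+\sigma\end{pmatrix}\ge0 .$$

Its Schur complement is non-negative, so

$$\Omega(O+\sigma)^{-1}\Omega^\dagger\le\frac{E+\sigma}z-D_E. \tag{12}$$

Because $O\ge m^2$, we have $(O+t)^{-1}\le c\,(O+\sigma)^{-1}$ with $c=(m^2+\sigma)/(m^2+t)\ge1$. Thus $\mathcal S\ge E+t-c(E+\sigma)/z+(c-1)D_E$. The last term is non-negative, and we obtain

$$(E+t)\,[1-k(E)]\le\mathcal S\le E+t,\qquad k(s)=\frac{\Lambda}{\Lambda+\sigma}\,\frac{m^2+\sigma}{m^2+t}\,\frac{s+\sigma}{s+t}. \tag{13}$$

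The function $k(s)$ is non-increasing. We verify below that $k(M^2)<1$ for our choice of $\sigma$. Inversion reverses the order of positive matrices, so

$$0\le\mathcal S^{-1}-(E+t)^{-1}\le\Delta(E),\qquad \Delta(s)=\frac1{s+t}\,\frac{k(s)}{1-k(s)}. \tag{14}$$

It follows that $\mathcal S^{-1}-(E+t)^{-1}-\frac12\Delta(E)=\frac12\Delta^{1/2}U\Delta^{1/2}$ for some $U$ with $\|U\|\le1$. By Eq. (8), the two subtracted terms do not contribute to $R$. The Cauchy–Schwarz inequality and the monotonicity of $\Delta(s)$ give

$$|R(t)|\le\tfrac12\sqrt{\langle l|\Delta(E)|l\rangle\langle r|\Delta(E)|r\rangle}\le\tfrac12|l||r|\,\Delta(M^2). \tag{15}$$

**Choosing $\sigma$.** Define

$$\bar M^2=M^2-\Lambda,\quad \bar m^2=m^2-\Lambda,\quad \omega_*^2=\Lambda(\bar M+\bar m)^2,\quad \sigma_*=\bar M\bar m-\Lambda>0. \tag{16}$$

These satisfy the identity

$$\Lambda(M^2+\sigma)(m^2+\sigma)=\omega_*^2(\Lambda+\sigma)+\Lambda(\sigma-\sigma_*)^2 .$$

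The best choice is therefore $\sigma=\max(t,\sigma_*)$. The same identity gives

$$P(t)\equiv(M^2+t)(m^2+t)-\omega_*^2=(t-\sigma_*)^2+(\bar M+\bar m)^2t\ge(t+\sigma_*)^2. \tag{17}$$

For $t\le\sigma_*$ we have $k(M^2)=\omega_*^2/(P+\omega_*^2)$. For $t\ge\sigma_*$ we have $k=\Lambda/(\Lambda+t)$. Both are below one, and

$$\Delta(M^2)=\Delta_*(t)+\Theta(t-\sigma_*)\,\frac{\Lambda(t-\sigma_*)^2}{t\,(M^2+t)P(t)},\qquad \Delta_*(t)=\frac{\omega_*^2}{(M^2+t)P(t)}, \tag{18}$$

where $\Theta$ is the step function.

**Integrating.** Let $m_\pm^2$ be the eigenvalues of $\begin{pmatrix}M^2&\omega_*\\ \omega_*&m^2\end{pmatrix}$, and let $\sin^2\theta=(m_+^2-M^2)/(m_+^2-m_-^2)$. Then $P=(m_+^2+t)(m_-^2+t)$ and

$$\mathcal W\equiv\int_0^\infty\rho\,\Delta_*\,dt=\sin^2\theta\;W(m_-^2)+\cos^2\theta\;W(m_+^2)-W(M^2). \tag{19}$$

Since $\Delta_*$ decreases with $t$, replacing $\rho$ by $|\rho|$ adds at most $2c_Q\Delta_*(0)$. The second term of Eq. (18) adds at most

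$$\frac{2\Lambda}3\int_{\sigma_*}^\infty\frac{(t-\sigma_*)^2\,dt}{t^3(t+\sigma_*)^2}=\frac{2\Lambda}{3\sigma_*^2}\Big(8\ln2-\frac{11}2\Big)<\frac{\Lambda}{33\,\sigma_*^2}.$$

We arrive at our main result:

$$\boxed{\;|\delta a_\mu|\le\frac{N_cm_\mu m_q}{16\pi^2}\,|l||r|\,\big(|\mathcal W|+\epsilon\big),\qquad \epsilon=\frac1{\sigma_*^2}\Big(\frac{2c_Q\,\omega_*^2}{M^2}+\frac\Lambda{33}\Big).\;} \tag{20}$$

It holds for any number of multiplets and any trilinear couplings, to all orders in the mixing.

The last step of Eq. (15) involves only the multiplets that couple to the muon. Other multiplets of the first class may be as light as $m$, provided $k(m^2)<1$. This amounts to $m^4(\Lambda+\sigma_*)>\Lambda(m^2+\sigma_*)^2$, which holds up to $M\simeq70$ TeV for $m=2$ TeV and $\lambda=\sqrt{4\pi}$.

**Two limits.** If the second class is absent, as for the pairs of Ref. [3], we take $m\to\infty$ and obtain

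$$\mathcal W_{\rm pair}=W(M^2-\Lambda)-W(M^2). \tag{21}$$

In general, at first order in $\Lambda$ and leading logarithm,

$$\mathcal W\simeq(1-Q)\ln\frac{m^2}{m_q^2}\;\frac{\Lambda}{M^4}\Big(1+\frac Mm\Big)^2. \tag{22}$$

The gain over a pair is about four at $M=m$. For $M\gg m$ the decoupling changes from $1/M^4$ to $1/(M^2m^2)$. The reason is that stability allows a trilinear coupling that grows with $M$. The light state then acquires both muon couplings, each suppressed only by $\sqrt\Lambda/M$.

**A form without Yukawa couplings.** Define $C_l=\langle l|[\mathcal M^2(v)]^{-1}|l\rangle$, and $C_r$ likewise. Up to signs, $C_{l,r}/2$ are the coefficients of the tree-level vector operators $(\bar q\gamma^\alpha q)(\bar\mu\gamma_\alpha\mu)$ of the corresponding chiralities.

Set $M=m$. Equation (14) at $t=0$ gives $\langle l|E^{-1}|l\rangle\le C_l$. Moreover, $s\,\Delta(s)\le(s+t)\Delta(s)\le(m^2+t)\Delta(m^2)$ for $s\ge m^2$. Inserting these in the first inequality of Eq. (15) and integrating as above gives

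$$|\delta a_\mu|\le\frac{N_cm_\mu m_q}{16\pi^2}\sqrt{C_lC_r}\left[\frac{\omega_*}2\big|W(m^2-\omega_*)-W(m^2+\omega_*)\big|+\frac{2c_Q\omega_*^2}{\sigma_*^2}+\frac{0.16\,\Lambda}{\sigma_*}\right]. \tag{23}$$

The last coefficient is $\frac23(3-4\ln2)$, rounded up.

### 3.5 Three multiplets nearly saturate the bound

Take one of the pairs, $S_a$ and $S_b$, and add the multiplet $\Phi$ of Table 1. Give $\Phi$ the baryon and lepton numbers of the pair. It then has no Yukawa couplings and induces no neutrino mass. With $X=|H|^2-v^2/2$ and $n=|S_a|^2+|S_b|^2+|\Phi|^2$, choose

$$V=\lambda_HX^2+\lambda_{HS}Xn+\lambda_Sn^2+M^2(|S_a|^2+|S_b|^2)+m^2|\Phi|^2+\frac{\sqrt2\,\omega}v(\mathcal O+{\rm h.c.}). \tag{24}$$

The trilinear operator $\mathcal O$ is as follows.

- **$S_1\,\&\,S_3$.** Combine the pair into the matrix $\Sigma=(S_1+\vec\tau\cdot\vec S_3)\,i\tau_2/\sqrt2$ and take $\mathcal O=\Sigma_{ij}^*\Phi_iH_j$. Each $\Phi_i$ mixes with $\Sigma_{i2}$ with strength $\omega$. Here $\Phi$ has the gauge quantum numbers of $\widetilde R_2^*$.

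- **$\widetilde S_1\,\&\,S_3$.** Take $\mathcal O=\frac1{\sqrt2}\widetilde S_1^*\,\Phi^Ti\tau_2H+\frac12H^\dagger(\vec\tau\cdot\vec S_3)^\dagger\Phi$. The mixing has strength $\omega$ at $Q=4/3$ and $\omega/2$ at $Q=1/3$.

- **$\widetilde R_2\,\&\,R_2$.** Take $\mathcal O=\frac1{\sqrt2}(R_2^\dagger H+\widetilde R_2^\dagger\,i\tau_2H^*)\Phi$. The mixing has strength $\omega$ at $Q=2/3$.

These potentials are stable in every field direction for $\omega\le\omega_*$, with $\lambda$ given by Eq. (10). To see this, rotate $H$ to $(0,h/\sqrt2)^T$ and use $\lambda_HX^2+\lambda_Sn^2\ge2\sqrt{\lambda_H\lambda_S}\,Xn$. What remains is a quadratic form with diagonal entries $\bar M^2+\Lambda z$ and $\bar m^2+\Lambda z$. It splits into blocks of size at most two, whose determinants are at least

$$(\bar M^2+\Lambda z)(\bar m^2+\Lambda z)-z\,\omega_*^2=(\bar M\bar m-\Lambda z)^2\ge0. \tag{25}$$

In the relevant charge sector, $(S_a+S_b)/\sqrt2$ mixes with $\Phi$ and the orthogonal combination does not. At $\omega=\omega_*$, and with a suitable Yukawa phase, $R(t)=\frac12|l||r|\Delta_*(t)$. **The models therefore give exactly Eq. (20) without the term $\epsilon$.**

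The remaining gap is uniformly small. For any $s\le m_-^2$ we have $\Delta_*(0)\ge\Delta_*(t)\ge\Delta_*(0)\,s^3/(s+t)^3$. Treating the two signs of $\rho$ separately gives

$$|\mathcal W|\ge\Delta_*(0)\Big[\tfrac12s^3|W''(s)|-c_Q\Big].$$

Also $\omega_*^2\ge\Lambda M^2$, so that $\epsilon\le\Delta_*(0)(2c_Q+1/33)$. Hence

$$\frac\epsilon{|\mathcal W|}\le\frac{2c_Q+1/33}{\frac12s^3|W''(s)|-c_Q}. \tag{26}$$

We use $m_t=173$ GeV, $m_b=4.2$ GeV and $m_c=1.27$ GeV. At $s=(1.6\ {\rm TeV})^2$, the quantity $\frac12s^3|W''|$ equals 1.03 for top loops. For bottom loops it equals 3.63 at $Q=4/3$ and 2.63 at $Q=2/3$.

Whenever $m_-\ge1.6$ TeV, the three models thus reach at least **95%, 99% and 93%** of the bound, for all $M$, $m$ and $\lambda$. Table 2 gives examples.

| Loop | $M$ [TeV] | $m_-$ [TeV] | Pair | Three multiplets | Bound for any sector |
|---|---|---|---|---|---|
| $t$, $Q=1/3$ | 2 | 1.65 | 37 | 125 | 127 |
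| $t$, $Q=1/3$ | 5 | 1.94 | 1.60 | 13.6 | 13.8 |
| $t$, $Q=1/3$ | 13 | 1.96 | 0.051 | 1.55 | 1.58 |
| $b$, $Q=4/3$ | 2 | 1.65 | 2.29 | 9.22 | 9.24 |
| $b$, $Q=2/3$ | 2 | 1.65 | 1.71 | 6.77 | 7.17 |

*Table 2. Values of $|\delta a_\mu|$ in units of $10^{-10}|l||r|$, for $\lambda=\sqrt{4\pi}$. The pair column uses Eq. (21). The columns involving $\Phi$ have $m=2$ TeV.*

## 4 $(g-2)_\mu$ via $S_1\,\&\,S_3$

### 4.1 Setup

As in Ref. [3], we switch on only the couplings $y_R^{t\mu}$ of $S_1$ and $y_L^{b\mu}$ of $S_3$, so that $|r|=|y_R^{t\mu}|$ and $|l|\simeq|y_L^{b\mu}|$. We also allow one more quartic term in Eq. (24),

$$\delta V=-\zeta\Big(|H|^2|\Sigma|^2-\sum_i|\Sigma_{ij}H_j^*|^2\Big),\qquad 0\le\zeta\le\lambda. \tag{27}$$

It lowers the squared mass of the unmixed states $\Sigma_{i1}$ by $d=\zeta v^2/2$. Their entries in the stability matrix become $\bar M^2+(\Lambda-d)z>0$, so the vacuum remains stable.

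This term contains the mixing quartic $\xi$ of Ref. [3], with $|\xi|=\zeta/2$. The choice $\omega=0$, $\zeta=\lambda$ realizes Eq. (21).

At order $v^2$, and for real couplings of suitable sign,

$$R(t)=\frac{|l||r|}{2(M^2+t)^2}\Big[\frac{\omega^2}{m^2+t}-d\Big]. \tag{28}$$

### 4.2 Phenomenological constraints

- **$h\to\mu\mu$.** ATLAS measures a Run 3 signal strength of $1.57^{+0.45}_{-0.43}$ [18]. The LQ loop shifts the muon mass by
$$\delta m_\mu=-\frac{N_cm_t}{16\pi^2}\,{\rm Re}\int_0^\infty\frac{t\,R(t)}{t+m_t^2}\,dt .$$
At leading order $\delta m_\mu\propto v^3$, so the relative shift of the Higgs coupling is $\delta\kappa_\mu=2\,\delta m_\mu/m_\mu$. Equation (28) gives
$$\delta\kappa_\mu=-\frac{N_cm_t|l||r|}{16\pi^2m_\mu}\Big[\omega^2J-\frac d{M^2}\Big],\qquad J=\frac{\ln(M^2/m^2)-1+m^2/M^2}{(M^2-m^2)^2}. \tag{29}$$

  For a pair, $R(t)$ has a fixed sign and $\delta\kappa_\mu$ cannot vanish. At equal masses, $\delta a_\mu=m_\mu^2M^2W'(M^2)\,\delta\kappa_\mu$. The magnitude of this correlation agrees with Ref. [6]. We find the opposite relative sign, but our conclusions do not depend on it.

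  With three multiplets, $\delta\kappa_\mu$ vanishes at this order for $\omega^2=d/(M^2J)$. The dipole does not vanish there:
$$\delta a_\mu=\frac{N_cm_\mu m_t}{16\pi^2}|l||r|\left\{\omega^2\left[\frac{W(m^2)-W(M^2)}{(M^2-m^2)^2}+\frac{W'(M^2)}{M^2-m^2}\right]+d\,W'(M^2)\right\}. \tag{30}$$
For $d=\Lambda$ and $M\gg m$, this is below the maximum only by a factor $\ln(M^2/m^2)-1$.

- **The $T$ parameter.** Isospin rotations of the index $i$ commute with the mass matrix. The fields $(\Sigma_{i2},\Sigma_{i1},\Phi_i)$ therefore act as two copies of a stop–sbottom system, for which the result is known [19]:
$$\Delta T=\frac{N_c}{8\pi s_W^2m_W^2}\Big[c_\theta^2F(m_+^2,m_1^2)+s_\theta^2F(m_-^2,m_1^2)-s_\theta^2c_\theta^2F(m_+^2,m_-^2)\Big]. \tag{31}$$
Here $F(a,b)=a+b-2ab\ln(a/b)/(a-b)$ and $m_1^2=M^2-d$. The quantities $m_\pm$ and $\theta$ are evaluated with $\omega$ in place of $\omega_*$.

- **$Z\to\mu\mu$.** Neglecting mixing, the leading top-loop terms quoted in Ref. [3] are $\delta g_L\simeq|l|^2f$ and $\delta g_R\simeq-|r|^2f$, with $f=3x[\ln(1/x)-1]/(32\pi^2)$ and $x=m_t^2/M^2$. The $2\sigma$ ranges used there are $(-0.5,1.0)\times10^{-3}$ and $(-1.5,0.6)\times10^{-3}$.

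- **LHC searches.** The dimuon analysis of Ref. [20], based on 36 fb$^{-1}$, requires $|l|^2v^2/M^2<0.0207$. In the examples below the lightest LQ lies above 1.9 TeV. The direct-search limit adopted in Ref. [9] is 1.8 TeV.

### 4.3 Numerical results

To compare with Ref. [3], we ask for which masses $\delta a_\mu$ can reach $1.9\times10^{-9}$, the lower $1\sigma$ edge of the value used there. We set $\lambda=|l|=|r|=\sqrt{4\pi}$.

A stable pair reaches $M=5.1$ TeV. This is close to the 5 TeV of Ref. [3], although that figure came from different conditions: $|\xi|\le\sqrt{4\pi}$, experimental constraints and no stability requirement.

With the same couplings and $m=2$ TeV, three multiplets reach $M=13.1$ TeV. By Eq. (20), no sector with that $m$ goes beyond 13.3 TeV. Setting $M=m$ in Eq. (20) shows that, at one loop, the lightest state of any sector must lie below about 7.3 TeV.

These values are ceilings on the mechanism. The 13 TeV point has $|\delta\kappa_\mu|\simeq1$, which the data exclude. Table 3 therefore lists two points with $\delta\kappa_\mu=0$ at leading order. Both have $\omega<\omega_*$ and $\Delta T<0.01$, and both lie within the $Z$-pole and dimuon ranges above.

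| | $M$ [TeV] | $\lambda=\zeta$ | $(\lvert l\rvert,\lvert r\rvert)$ | $\omega^2$ [TeV$^2$] | $\delta a_\mu$ | $10^4(\delta g_L,\delta g_R)$ | $\lvert l\rvert^2v^2/M^2$ |
|---|---|---|---|---|---|---|---|
| A | 4 | 2 | $(1.5,\,2.3)$ | 0.86 | $1.0\times10^{-9}$ | $(2,-5)$ | 0.009 |
| B | 7 | $\sqrt{4\pi}$ | $(\sqrt{4\pi},\sqrt{4\pi})$ | 2.79 | $1.8\times10^{-9}$ | $(5,-5)$ | 0.016 |

*Table 3. Stable models with $m=2$ TeV and $\delta\kappa_\mu=0$ at order $v^2$, from Eq. (30).*

Point A sits at the upper $1\sigma$ edge of Eq. (1). A pair with the same $M$ and $\delta a_\mu$ would have $|\delta\kappa_\mu|\simeq0.6$. Point B shows that the reach exceeds 5 TeV even with an unmodified Higgs coupling. Its $\delta a_\mu$ is slightly more than $2\sigma$ above Eq. (1), so it is already constrained by $(g-2)_\mu$ itself.

### 4.4 How large can charm loops be?

Ref. [3] excluded a large charm contribution using $D^0\to\mu\mu$, for one flavour alignment. Equation (23) gives a limit that is independent of alignment. For $m=2$ TeV and $\lambda=\sqrt{4\pi}$,

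$$|\delta a_\mu|\le2.4\times10^{-9}\,\sqrt{C_lC_r}\ {\rm TeV}^2 .$$

Only the flavour-diagonal $c\bar c\mu\mu$ operators enter, and dimuon tails probe these directly.

## 5 $(g-2)_\mu$ via $\widetilde S_1\,\&\,S_3$

For bottom loops, dimuon tails limit both Yukawa couplings, so Eq. (23) is the useful form. With $m=2$ TeV and $\lambda=\sqrt{4\pi}$, every sector obeys

$$|\delta a_\mu|\le3.9\times10^{-9}\,\sqrt{C_lC_r}\ {\rm TeV}^2. \tag{32}$$

At $M=2$ TeV the model of Eq. (24) gives the coefficient $3.5\times10^{-9}$, while the pair gives $0.90\times10^{-9}$.

Taken one at a time, all four bottom operators in Ref. [20] are allowed up to $C\simeq0.68$ TeV$^{-2}$. At this value the pair yields $0.6\times10^{-9}$ and three multiplets yield $2.4\times10^{-9}$. The comparison is only indicative, since the contact approximation is imperfect at these masses and the mixing lowers the lightest mass to 1.65 TeV.

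## 6 $(g-2)_\mu$ via $\widetilde R_2\,\&\,R_2$

With the same inputs, every sector obeys

$$|\delta a_\mu|\le3.1\times10^{-9}\,\sqrt{C_lC_r}\ {\rm TeV}^2. \tag{33}$$

The three-multiplet model gives the coefficient $2.6\times10^{-9}$, and the pair gives $0.67\times10^{-9}$.

In this model $(\widetilde R_2,R_2)$ and $(i\tau_2H^*,H)$ form bidoublets of $SU(2)_L\times SU(2)_R$, and Eq. (24) is invariant under that group. Hence $\Delta T=0$ at one loop, however large the mixing.

In both bottom scenarios, the third multiplet gives almost four times the $\delta a_\mu$ of a pair for the same contact interactions. The $Z$-pole and direct-search limits must be imposed separately.

## 7 Conclusions

We have bounded the one-loop contribution of scalar LQ mixing to $(g-2)_\mu$ for arbitrary LQ content. Stability or longevity of the vacuum eliminates all trilinear couplings from the problem. The result, Eq. (20), depends only on two masses, two Yukawa norms and one quartic parameter.

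For stable vacua the bound is optimal to within a few percent, and three multiplets suffice to reach it. The $1/M^4$ decoupling, the 5 TeV reach and the rigid link to $h\to\mu\mu$ are thus properties of pairs and do not hold for LQ mixing in general.

The analysis has three limitations.

- **The potential is treated at tree level.** Loop corrections to it become significant as $\lambda$ approaches $\sqrt{4\pi}$. We also do not claim that the metastable version, Eq. (11), is optimal.

- **The dipole is computed at one loop.** We have not included QCD logarithms. Two-loop graphs with an internal Higgs line can also generate a dimension-six dipole, as noted for another model in Ref. [21]. Power counting suggests a relative size $m^2/(4\pi v)^2$, with $m$ the lightest LQ mass. The 5.1 and 7.3 TeV figures, for which all states are heavy, are therefore strictly one-loop statements.

- **The examples are not a global fit.** They have been checked only against the constraints stated with them.

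## References

1. K. Cheung, Phys. Rev. D 64 (2001) 033001, hep-ph/0102238.
2. I. Doršner, S. Fajfer, A. Greljo, J. F. Kamenik and N. Košnik, Phys. Rept. 641 (2016) 1, arXiv:1603.04993.
3. I. Doršner, S. Fajfer and O. Sumensari, JHEP 06 (2020) 089, arXiv:1910.03877.
4. Muon $g-2$ Collaboration, arXiv:2606.17323.
5. R. Aliberti et al., arXiv:2505.21476.
6. A. Crivellin, D. Müller and F. Saturnino, arXiv:2008.02643.
7. A. Crivellin, C. Greub, D. Müller and F. Saturnino, arXiv:2010.06593.
8. M. Hirsch, H. V. Klapdor-Kleingrothaus and S. G. Kovalenko, Phys. Lett. B 378 (1996) 17, hep-ph/9602305.
9. L. T. Hue, N. V. Hop, Vo Quoc Phong and N. H. T. Nha, arXiv:2609.22013.
10. J.-M. Frère, D. R. T. Jones and S. Raby, Nucl. Phys. B 222 (1983) 11.
11. M. Endo, K. Hamaguchi, T. Kitahara and T. Yoshinaga, arXiv:1309.3065.
12. S. Chigusa, T. Moroi and Y. Shoji, arXiv:2203.08062.
13. P. Bandyopadhyay, S. Jangid and A. Karan, arXiv:2111.03872.
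14. S. Coleman, V. Glaser and A. Martin, Commun. Math. Phys. 58 (1978) 211.
15. K. Blum, M. Honda, R. Sato, M. Takimoto and K. Tobioka, arXiv:1611.04570.
16. I. Dasgupta, hep-ph/9610403.
17. A. Kusenko, P. Langacker and G. Segrè, Phys. Rev. D 54 (1996) 5824, hep-ph/9602414.
18. ATLAS Collaboration, arXiv:2612.11444.
19. A. Djouadi et al., Phys. Rev. Lett. 78 (1997) 3626, hep-ph/9612363.
20. A. Greljo and D. Marzocca, arXiv:1704.09015.
21. N. Arkani-Hamed and K. Harigaya, arXiv:2106.01373.
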